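\documentclass{amsart}

\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\pagestyle{plain}
\title{A Short Proof of the Equations for Isotropic Projected Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N15; Secondary 14M15}

\begin{abstract}
Let $Y$ be a Richardson variety in an isotropic Grassmannian of type $B$, $C$, or $D$.
Ravikumar proved that the planes in $Y$ sweep out a complete intersection in projective
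space, with linear and quadratic equations that can be read from a diagram.
We give a short proof of this theorem. Starting from a general solution $v$ of the
equations, we write down a plane in $Y$ that contains $v$: it is spanned by truncations
of $v$, each corrected in at most one coordinate. This formula replaces both the
combinatorial reduction in the original proof and the birationality theorem of Buch,
Kresch, and Tamvakis on which that proof depends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The Pieri coefficients of a Grassmannian are determined by \emph{triple intersections},
in which a special Schubert variety meets two arbitrary ones. A special Schubert variety
imposes a condition on just one line inside a plane, so these intersections can be studied
in projective space, once we know which lines lie on a plane belonging to the other two
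Schubert varieties. For isotropic Grassmannians this method has been used in cohomology
\cite{Sot,BKT09}, in $K$-theory \cite{BR,Rav}, and in equivariant cohomology \cite{LR}.

The main theorem of Ravikumar's paper \cite{Rav} gives equations for this set of lines, for
every pair of Schubert varieties in types $B$, $C$, and $D$. His formulas for $K$-theoretic
triple intersection numbers are deduced from it. Here we prove the theorem again, in the
same generality, by a direct construction in linear algebra.

\subsection{Methods and Results}
Give $\C^N$ a nondegenerate bilinear form $\omega$ and a basis $e_1,\ldots,e_N$ with
$\omega(e_i,e_j)=\delta_{i+j,N+1}$ for $i\le j$. In type $C$ the form is skew-symmetric and
$N=2n$. In types $B$ and $D$ it is symmetric, with $N=2n+1$ and $N=2n+2$ respectively.
For $1\le m\le N/2$, let $X=IG_\omega(m,\C^N)$ be the variety of isotropic $m$-planes.
The variety of pairs consisting of such a plane and a line inside it has two projections:
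\[
\begin{CD}
IF_\omega(1,m,\C^N) @>{\psi}>> \P^{N-1}\\
@V{\pi}VV @.\\
X @. {}
\end{CD}
\]
Each pair of Schubert symbols $T\preceq P$ determines a Richardson variety
$Y_{P,T}\subset X$. The \emph{projected Richardson variety} $\psi(\pi^{-1}(Y_{P,T}))$ is
the union of the spaces $\P(\Sigma)$ for $\Sigma\in Y_{P,T}$. The same pair also determines
a diagram $D(P,T)$, and from it a list of linear and quadratic equations whose zero set is
denoted $Z_{P,T}\subset\P^{N-1}$. These objects are defined in Sections \ref{S:prelim1}
and \ref{S:prelim2}.

Buch, Kresch, and Tamvakis \cite[\S 5]{BKT09} introduced $Z_{P,T}$, and showed that
$\pi^{-1}(Y_{P,T})$ maps birationally onto it when the symbols satisfy a Pieri relation
$P\to T$. Ravikumar \cite{Rav} found the additional equations that arbitrary pairs require
in type $D$. To show that no further equations hold, he builds a set $\widetilde P$ and
checks combinatorially that it is a Schubert symbol, that $T\preceq\widetilde P\preceq P$,
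that $\widetilde P\to T$, and that $Z_{\widetilde P,T}=Z_{P,T}$. He then applies the
birationality theorem. We know of no other proof of the general statement. Among related
results, Buch, Chaput, and Perrin \cite[\S 8]{BCP} give equations for the union of the
spaces $\P(\Sigma^\perp)$ in type $C$, and Samuel \cite[\S 2.3]{Sam} computes equivariant
classes of varieties swept out by Lagrangian planes without finding their equations.

Our proof has three parts. The first, in Section \ref{S:general}, shows that $Z_{P,T}$ is
irreducible and describes its general point. The second, in Section \ref{S:into}, is the
inclusion $\psi(\pi^{-1}(Y_{P,T}))\subset Z_{P,T}$. These two parts are condensed forms of
arguments in \cite[\S\S 4--5]{Rav}, and are proved here in full.

The third part, in Section \ref{S:onto}, is the reverse inclusion, and it is here that our
proof is new. Take a general vector $v=(v_1,\ldots,v_N)$ satisfying the equations. For each
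$t\in T$ we form a vector
\[
(v_1,\ldots,v_{t-1},\lambda,0,\ldots,0),
\]
with $\lambda$ chosen to make it orthogonal to $v$. (One value of $t$ in type $D$ needs a
small modification.) These vectors are automatically orthogonal to one another, and together
with $v$ they span a plane in $Y_{P,T}$. The three parts together give the theorem.

\begin{thm}[{\cite[Theorem 1.1]{Rav}}]\label{T:main}
In each of the types $B$, $C$, and $D$, the equality
$Z_{P,T}=\psi(\pi^{-1}(Y_{P,T}))$ holds for all Schubert symbols $T\preceq P$.
\end{thm}

The idea of solving for an isotropic plane through a general point of $Z_{P,T}$ comes from
\cite[\S 5]{BKT09}, where it is carried out for $P\to T$. The cases in our formula
correspond to those in the definition of $\widetilde P$, and our plane in fact lies in the
Schubert cell of $\widetilde P$. Having the plane itself makes the combinatorics of
$\widetilde P$ unnecessary, apart from one parity check in type $D$. The only results we
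quote are three standard ones, stated in Section \ref{S:prelim1}.

\section{Preliminaries 1: Schubert Symbols}\label{S:prelim1}

Write $\bar c=N+1-c$. For $P\subset[1,N]$, put $\bar P=\{\bar c:c\in P\}$ and
$[P]=P\cup\bar P$. A \emph{Schubert symbol} is a set $P=\{p_1<\dots<p_m\}\subset[1,N]$ that
is disjoint from $\bar P$. We use the conventions $p_0=0$ and $p_{m+1}=N+1$.

Let $E_c=\langle e_1,\ldots,e_c\rangle$ and $F_c=\langle e_{c+1},\ldots,e_N\rangle$, and
let $v_{\le c}$ be the projection of a vector $v$ to $E_c$ along $F_c$. We say that a
nonzero vector \emph{starts} at the position of its first nonzero coordinate and
\emph{ends} at the position of its last one. If $\Sigma\in X$, then the positions at which
vectors of $\Sigma$ end form a Schubert symbol, and so do the positions at which they start.

The Schubert variety $X_P$ is the closure of the set of planes whose ends are $P$. The
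opposite Schubert variety $X^T$ is the closure of the set of planes whose starts are $T$.
The \emph{Bruhat order} $T\preceq P$ means $X_T\subset X_P$. We set $Y_{P,T}=X_P\cap X^T$,
and we let $Y^\circ_{P,T}$ be the set of planes with ends $P$ and starts $T$.

\begin{prop}[{\cite{Ric}; see also \cite[\S 1]{KLS}}]\label{P:dense}
The set $Y^\circ_{P,T}$ is dense in $Y_{P,T}$, and it is nonempty exactly when
$T\preceq P$.
\end{prop}

All of our combinatorics will be expressed through the \emph{height function}
\[
h(c)=h_{P,T}(c)=\#(T\cap[1,c])-\#(P\cap[1,c]),\qquad 0\le c\le N.
\]
We write $T\le P$ if $t_i\le p_i$ for all $i$, or equivalently if $h\ge0$. In type $D$ we
also use the intervals
\[
I_c=I_{N-c}=[c+1,N-c],\qquad 0\le c\le n+1,
\]
the last of which is empty. A Schubert symbol $P$ contains at most half of the elements of
$I_c$, and contains exactly half if and only if $I_c\subset[P]$.

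\begin{prop}[{\cite[Proposition 4.1]{BKT09}, \cite[Proposition A.2]{BKT15}}]
\label{P:bruhat}
In types $B$ and $C$, the relations $T\preceq P$ and $T\le P$ are equivalent.
In type $D$, we have $T\preceq P$ if and only if $T\le P$ and the following holds:
if $h(c)=0$ and $I_c\subset[P]\cap[T]$ for some $c\in[0,n]$, then $h(n+1)$ is even.
\end{prop}

The value $c=0$ matters only when $m=n+1$. Then $X$ consists of two copies of the maximal
Grassmannian of type $B$, and the parity condition says that $P$ and $T$ belong to the same
copy. The last fact we need describes these two components.

\begin{prop}[{\cite[Chapter 6, \S 1]{GH}}]\label{P:families}
The maximal isotropic subspaces for a nondegenerate symmetric form on $\C^{2\ell}$ fall
into two families. Subspaces $\Lambda$ and $\Lambda'$ lie in the same family if and only if
$d(\Lambda,\Lambda'):=\ell-\dim(\Lambda\cap\Lambda')$ is even.
\end{prop}

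\section{Preliminaries 2: Cuts and Equations}\label{S:prelim2}

\subsection{Richardson Diagrams}
For $T\le P$, the diagram $D(P,T)$ is an $m\times N$ array whose $i$th row has stars in
columns $t_i$ through $p_i$. Thus $h(c)$ counts the rows that pass from column $c$ to column
$c+1$.

An integer $c\in[0,N]$ is a \emph{visible cut} if $h(c)=0$, and an \emph{apparent cut} if
$h(c)=0$ or $h(N-c)=0$. In type $D$ it is an \emph{exceptional cut} if
\[
h(c)=1,\qquad I_c\subset[P]\cap[T],\qquad\text{and}\qquad h(n+1)\text{ is odd},
\]
where for $c=n+1$ we require in addition that $n+1\in T$ or $n+2\in P$. A \emph{cut} is an
apparent or exceptional cut. Since $I_c\subset[P]\cap[T]$ forces $h(c)=h(N-c)$, the set of
cuts is stable under $c\mapsto N-c$.

These are the same cuts as in \cite{Rav}. The condition there that $P$ and $T$ have
different types says that $h(n+1)$ is odd. The condition there for a center cut, that
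$p_i=n+2\le t_{i+1}$ or $t_i=n+1\ge p_{i-1}$ for some $i$, says that $h(n+1)\le1$ and that
$n+2\in P$ or $n+1\in T$.\footnote{In the arXiv version of \cite{Rav}, the definition gives
the partner of an exceptional cut $c$ as $N+1-c$. The examples and proofs there use $N-c$,
as we do.}

We call $c\in[1,N]$ a \emph{zero column} if it has no stars, that is, if $h(c)=0$ and
$c\notin P\cup T$. Column $c$ has a \emph{lone star} if $c\in T$ and $c$ is a cut, or if
$c\in P$ and $c-1$ is a cut.

\subsection{The Equations}
Now let $T\preceq P$, and set
\[
\cL=\{c\in[1,N]: c\text{ is a zero column, or column $\bar c$ has a lone star}\}.
\]
Let $\cQ$ consist of the cuts in $[0,n]$, together with $n+1$ in types $B$ and $D$. In the
coordinates $x_1,\ldots,x_N$ on $\C^N$, put $f_c=\sum_{i\le c}x_ix_{\bar\imath}$ for
$0\le c\le N/2$. In type $B$, put also $f_{n+1}=f_n+\frac12x_{n+1}^2$. Then
\[
Z_{P,T}=\{\,f_c=0\text{ for }c\in\cQ,\quad x_c=0\text{ for }c\in\cL\,\}\subset\P^{N-1}.
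\]
In types $B$ and $D$ we have $2f_{n+1}(v)=\omega(v,v)$, so in every type the points of
$Z_{P,T}$ are isotropic.

It is convenient to have a quadratic form for each $c\in[0,N]$, namely
\[
g_c(v)=\omega(v_{\le c},v).
\]
We have $g_c=f_c$ for $c\le N/2$, and $g_c-g_{c-1}=\pm x_cx_{\bar c}$. Moreover
$g_{N-c}(v)=\omega(v,v)-\omega(v,v_{\le c})$, and therefore
\begin{equation}\label{E:mirror}
g_{N-c}(v)=\pm g_c(v)\quad\text{whenever $v$ is isotropic.}
\end{equation}

\begin{example}\label{E:diagrams}
Let $N=8$ and $T=\{1,3,4\}$. On the left we take $P=\{2,6,8\}$ in type $C$, and on the
right $P=\{5,6,8\}$ in type $D$.
\[
\setlength{\arraycolsep}{4pt}
\left(\begin{array}{cc|cccc|cc}
{*}&*&0&0&0&0&0&0\\
0&0&*&*&*&*&0&0\\
0&0&0&*&*&*&*&*
\end{array}\right)
\qquad
\left(\begin{array}{cc|cccc|cc}
{*}&*&*&*&*&0&0&0\\
0&0&*&*&*&*&0&0\\
0&0&0&*&*&*&*&*
\end{array}\right)
\]
In both diagrams the cuts are $0,2,6,8$ and $\cL=\emptyset$. On the left, $2$ is visible and
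$Z_{P,T}$ is given by $f_2=0$. On the right, $2$ is exceptional and $Z_{P,T}$ is given by
$f_2=f_4=0$.
\end{example}

\section{Result 1: General Points of \texorpdfstring{$Z_{P,T}$}{Z}}\label{S:general}

From now on we fix Schubert symbols $T\preceq P$. We first locate the linear equations
relative to the cuts.

\begin{lemma}\label{L:flank}
Let $c\in[1,N]$.
\begin{enumerate}
\item[(a)] If $c$ or $\bar c$ lies in $\cL$, then $c-1$ and $c$ are cuts.
\item[(b)] If $c-1$ and $c$ lie in $\cQ$, then $c$ or $\bar c$ lies in $\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The conclusion is the same for $c$ as for $\bar c$, and it is clear for a zero column.
So suppose that column $c$ has a lone star. Replacing $(P,T)$ by $(\bar T,\bar P)$ turns
$h(c)$ into $h(N-c)$, keeps the same cuts, and exchanges the two kinds of lone star. We may
therefore assume that $c\in T$ is a cut, and must show that $c-1$ is a cut.

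Since $c\in T$ and $\bar c\notin T$, we have $h(c-1)\le h(c)$ and $h(N-c+1)\le h(N-c)$.
Hence if $c$ is apparent, so is $c-1$. If $c$ is exceptional and $c\notin P$, then
$h(c-1)=0$. If $c$ is exceptional and $c\in P$, then $h(c-1)=1$ and
$I_{c-1}\subset I_c\cup\{c,\bar c\}\subset[P]\cap[T]$, so $c-1$ is exceptional.

(b) If neither $c$ nor $\bar c$ lies in $P\cup T$, then the cut $c-1$ is not exceptional,
because $c\in I_{c-1}$. Thus $h(c-1)=0$ or $h(\bar c)=0$, and $c$ or $\bar c$ is a zero
column.

Otherwise column $c$ or column $\bar c$ has a lone star, provided that $c$ is a cut. This
leaves only $c=n+1$ in type $D$. Here $n$ and $n+2$ are cuts, so we are done if $n+1\in P$
or $n+2\in T$. Suppose instead that $n+1\in T$ or $n+2\in P$. As $h$ changes by at most one
at each step, either kind of cut at $n$ gives $h(n+1)\le1$. So $n+1$ is a cut after all.
\end{proof}

\begin{prop}\label{P:general}
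The variety $Z_{P,T}$ is irreducible. On a dense open subset of its affine cone, every
vector $v$ has the following properties:
\begin{enumerate}
\item[(i)] $v_c=0$ if and only if $c\in\cL$;
\item[(ii)] $g_c(v)=0$ if and only if $c$ is a cut, or $c=n+1$ in type $D$.
\end{enumerate}
\end{prop}

\begin{proof}
For consecutive elements $c<d$ of $\cQ$, collect the variables $x_i,x_{\bar\imath}$ with
$c<i\le d$ into a block. In type $C$, any remaining variables form one more block. We may
replace the quadratic equations by the differences $f_d-f_c$, each of which involves only
its own block.

If $d=c+1$, then $f_d-f_c$ is a multiple of one of the linear equations, by
Lemma \ref{L:flank}(b). No other block carries a linear equation, by
Lemma \ref{L:flank}(a). If $d\ge c+2$, then $f_d-f_c$ has rank at least three and so is
irreducible. The cone is thus a product of linear spaces and irreducible quadrics, and is
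itself irreducible.

This description shows that $x_c$ is not identically zero on the cone when $c\notin\cL$.
If $j\in[1,n]$ is not a cut and $c$ is the largest cut below $j$, then $f_j$ agrees on the
cone with $f_j-f_c$. This is a nonzero form in the variables of one block, and it is not a
multiple of the equation of that block, if there is one. So $f_j$ is not identically zero
on the cone either. Together with \eqref{E:mirror}, this proves (i) and (ii).
\end{proof}

The proof also shows that the equations generate a prime ideal and define a complete
intersection.

\section{Result 2: \texorpdfstring{$\psi(\pi^{-1}(Y_{P,T}))\subset Z_{P,T}$}{The Equations
Hold}}\label{S:into}

For $\Sigma\in Y^\circ_{P,T}$ and $c\in[0,N]$ we have
\begin{equation}\label{E:dims}
\dim(\Sigma\cap E_c)=\#(P\cap[1,c]),\qquad \dim(\Sigma\cap F_c)=m-\#(T\cap[1,c]).
\end{equation}
We begin with the equations that are special to type $D$.

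\begin{lemma}\label{L:exceptional}
If $c\le n$ is an exceptional cut, then $f_c$ vanishes on every $\Sigma\in Y^\circ_{P,T}$.
\end{lemma}

\begin{proof}
Let $\ell=n+1-c$, and let $\rho$ be the coordinate projection onto the $2\ell$-dimensional
space $M=E_{N-c}\cap F_c$. Since $2f_c(v)=\omega(v,v)-\omega(\rho v,\rho v)$, it suffices
to show that $\rho\Sigma$ is isotropic.

Put $A=\Sigma\cap E_{N-c}$ and $B=\Sigma\cap F_c$. The map $\rho$ preserves $\omega$ on
$E_{N-c}$ and on $F_c$. Hence $\rho A$ and $\rho B$ are maximal isotropic subspaces of $M$,
the first with ends $P\cap I_c$ and the second with starts $T\cap I_c$. We compare them
using $M'=M\cap E_{n+1}$ and $M''=M\cap F_{n+1}$. By Proposition \ref{P:families}, modulo
$2$ we have
\begin{align*}
d(\rho A,\rho B)&\equiv d(\rho A,M')+d(M',M'')+d(M'',\rho B)\\
&=\bigl(\ell-\#(P\cap[c+1,n+1])\bigr)+\ell+\#(T\cap[c+1,n+1])\\
&\equiv h(n+1)-h(c)\equiv0.
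\end{align*}
By \eqref{E:dims} we have $\dim A+\dim B=m+\ell-1$, so $A\cap B=\Sigma\cap M$ has dimension
$\ell-1$ or $\ell$. In the first case $A+B=\Sigma$, and the even number $d(\rho A,\rho B)$
is at most one, so $\rho\Sigma=\rho A=\rho B$. In the second case $\Sigma\cap M$ is maximal
isotropic in $M$ and orthogonal to $\rho\Sigma$, so it contains $\rho\Sigma$.
\end{proof}

\begin{prop}\label{P:into}
We have $\psi(\pi^{-1}(Y_{P,T}))\subset Z_{P,T}$.
\end{prop}

\begin{proof}
By Proposition \ref{P:dense} it is enough to check the equations on a plane
$\Sigma\in Y^\circ_{P,T}$. Let $v\in\Sigma$. If $h(c)=0$, then \eqref{E:dims} gives
$\Sigma=(\Sigma\cap E_c)\oplus(\Sigma\cap F_c)$, so $v_{\le c}\in\Sigma$ and $g_c(v)=0$.
Combining this with \eqref{E:mirror}, Lemma \ref{L:exceptional}, and $\omega(v,v)=0$, we see
that $g_c$ vanishes on $\Sigma$ for every cut $c$, and that all the quadratic equations
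hold.

If $c$ is a zero column, then $v_{\le c}\in\Sigma$ cannot end at $c\notin P$, so $v_c=0$.
If column $c$ has a lone star, then $x_cx_{\bar c}=\pm(g_c-g_{c-1})$ vanishes on the vector
space $\Sigma$, by Lemma \ref{L:flank}(a). The factor $x_c$ does not, because
$c\in P\cup T$. Therefore $x_{\bar c}$ does.
\end{proof}

Since $Y^\circ_{P,T}$ is nonempty, and its planes contain vectors starting at each element
of $T$, we obtain the following.

\begin{cor}\label{C:TL}
The sets $T$ and $\cL$ are disjoint.
\end{cor}

\section{Result 3: \texorpdfstring{$Z_{P,T}\subset\psi(\pi^{-1}(Y_{P,T}))$}{The Equations
Suffice}}\label{S:onto}

Fix a vector $v$ in the dense open set of Proposition \ref{P:general}. We will construct a
plane $\Sigma\in Y_{P,T}$ containing $v$.

\subsection{Constructing a Plane Through \texorpdfstring{$v$}{v}}
If $t\in T$ and $t-1$ is not a cut, then $\bar t\notin\cL$ by Lemma \ref{L:flank}(a). This
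means that $v_{\bar t}\ne0$ and that column $t$ has no lone star. Hence
\begin{equation}\label{E:notcut}
\text{if $t\in T$ and $t-1$ is not a cut, then $\omega(e_t,v)\ne0$ and $t$ is not a cut.}
\end{equation}
For $1\le i\le m+1$, write $t=t_i$ and define a vector $a_i$ as follows. If $t-1$ is a cut,
let
\begin{equation}\label{R:one}\tag{I}
a_i=v_{\le t-1}.
\end{equation}
If $t-1$ is not a cut, let
\begin{equation}\label{R:two}\tag{II}
a_i=v_{\le t-1}-\frac{g_{t-1}(v)}{\omega(e_t,v)}\,e_t,
\end{equation}
except that in type $D$ with $t=n+1$ we replace \eqref{R:two} by
\begin{equation}\label{R:three}\tag{III}
a_i=v_{\le n}+v_{n+2}\,e_{n+2}.
\end{equation}
Note that $a_{m+1}=v$, and that $a_1=0$ because the columns before $t_1$ are zero columns.
Setting $b_i=v-a_i$, we define
\[
\Sigma=\langle a_2,\ldots,a_{m+1}\rangle=\langle b_1,\ldots,b_m\rangle.
\]

\begin{example}
For the two diagrams of Example \ref{E:diagrams}, the vectors $a_2,a_3,a_4$ are the rows of
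the following matrices. The middle row comes from \eqref{R:two} on the left and from
\eqref{R:three} on the right.
\[
\setlength{\arraycolsep}{2.5pt}
\left(\begin{array}{cccccccc}
v_1&v_2&0&0&0&0&0&0\\
v_1&v_2&v_3&-\frac{v_3v_6}{v_5}&0&0&0&0\\
v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8
\end{array}\right)
\qquad
\left(\begin{array}{cccccccc}
v_1&v_2&0&0&0&0&0&0\\
v_1&v_2&v_3&0&v_5&0&0&0\\
v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8
\end{array}\right)
\]
\end{example}

\begin{prop}\label{P:plane}
The space $\Sigma$ is an isotropic $m$-plane containing $v$. It lies in $Y^\circ_{S,T}$ for
some Schubert symbol $S\le P$.
\end{prop}

\begin{proof}
\emph{The starts of $\Sigma$ are $T$.}
Let $i\le m$ and $t=t_i$. The coordinates of $b_i$ before position $t$ vanish. Under
\eqref{R:one} or \eqref{R:three}, its coordinate in position $t$ is $v_t$, which is nonzero
by Corollary \ref{C:TL}. Under \eqref{R:two} that coordinate is $g_t(v)/\omega(e_t,v)$,
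which is nonzero by \eqref{E:notcut} and Proposition \ref{P:general}(ii). So $b_i$ starts at
$t_i$. In particular $\dim\Sigma=m$, and $a_2,\ldots,a_{m+1}$ is a basis of $\Sigma$.

\emph{The plane $\Sigma$ is isotropic.}
Each $a_i$ is orthogonal to $v$. This is immediate for \eqref{R:one} and \eqref{R:two}, and
for \eqref{R:three} it is the equation $f_{n+1}(v)=0$. Since $v$ is isotropic, it follows
that
\[
\omega(b_i,b_j)=\omega(a_i,a_j)\qquad\text{for }1\le i,j\le m.
\]
As $T$ is a Schubert symbol, $t_i+t_j\ne N+1$. If $t_i+t_j>N+1$, the left side vanishes,
because $b_i$ and $b_j$ start at $t_i$ and $t_j$. If $t_i+t_j<N+1$, the right side vanishes.
Indeed $a_i\in E_{t_i}$ and $a_j\in E_{t_j}$ unless one of them is given by
\eqref{R:three}, and in that event both lie in the isotropic space $E_n+\C e_{n+2}$.

\emph{The ends $S$ of $\Sigma$ satisfy $S\le P$.}
It suffices to show that $a_{i+1}\in E_{p_i}$ for $1\le i\le m$. Let $t=t_{i+1}$. If
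$p_i<t$, then $t-1$ is a visible cut and the columns strictly between $p_i$ and $t$ are zero
columns, so $a_{i+1}=v_{\le p_i}$. If $p_i\ge t$, the claim is clear unless \eqref{R:three}
applies and $p_i=t=n+1$. But then $h(n+1)=1$, so that $t$ is an exceptional cut, contrary to
\eqref{E:notcut}.
\end{proof}

\subsection{Types B and C}
By Proposition \ref{P:bruhat}, the inequality $S\le P$ already means $S\preceq P$. Thus
$\Sigma\in X_S\cap X^T\subset Y_{P,T}$.

\subsection{Type D}
Here we must also verify the parity condition of Proposition \ref{P:bruhat}. We have
$T\preceq S$ by Proposition \ref{P:dense}. Let $k=h_{S,T}$, so that $h_{P,S}=h-k$ and
$0\le k\le h$.

\begin{lemma}\label{L:k}
Let $c\in[0,n]$.
\begin{enumerate}
\item[(a)] We have $k(c)\le1$.
\item[(b)] If $c$ is a cut of $D(P,T)$ and $c+1\in T$, then $k(c)=0$.
\item[(c)] If $c$ is a cut of $D(S,T)$, then it is a cut of $D(P,T)$.
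\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=\#(T\cap[1,c])$, so that $k(c)=j-\dim(\Sigma\cap E_c)$. The independent vectors
$a_2,\ldots,a_j$ lie in $E_c$, which gives (a). In the situation of (b), so does
$a_{j+1}=v_{\le c}$. For (c), Proposition \ref{P:into} applied to $T\preceq S$ gives
$f_c(v)=0$, and we conclude by Proposition \ref{P:general}(ii).
\end{proof}

\begin{prop}\label{P:typeD}
In type $D$ we have $S\preceq P$, and hence $\Sigma\in Y_{P,T}$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{P:bruhat}, the number $h(n+1)-k(n+1)$ is odd, and some
$c\in[0,n]$ satisfies
\[
h(c)=k(c)\qquad\text{and}\qquad I_c\subset[P]\cap[S].
\]
Take the largest such $c$. Then $h(c+1)>k(c+1)$, by maximality if $c<n$ and by parity if
$c=n$. It follows that $c+1\in S\setminus P$, and therefore that $N-c\in P$.

We claim that $c+1\in T$. Otherwise $k(c+1)=k(c)-1$ and $h(c+1)=h(c)$, so
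Lemma \ref{L:k}(a) forces $k(c+1)=0$ and $h(c+1)=1$. Then $c+1$ is a cut of $D(P,T)$: if
$c<n$ this is Lemma \ref{L:k}(c), and if $c=n$ it is an exceptional cut because $n+2\in P$.
So $N-c-1$ is a cut too, column $N-c$ has a lone star, and $v_{c+1}=0$. Since $c+1\notin T$,
every $a_i$ has coordinate $0$ or $v_{c+1}$ in position $c+1$. Thus $x_{c+1}$ vanishes on
$\Sigma$, which contradicts $c+1\in S$. The claim is proved, and there are now two cases.

{\bf Case 1}: $c$ is a cut of $D(P,T)$. Then $h(c)=k(c)=0$ by Lemma \ref{L:k}(b).

{\bf Case 2}: $c$ is not a cut of $D(P,T)$. By Lemma \ref{L:k}(c) it is not a cut of
$D(S,T)$ either. So $k(N-c)\ge1$, and $h(c)=k(c)=1$ by Lemma \ref{L:k}(a).

In both cases
\[
\#(T\cap I_c)-\#(S\cap I_c)=k(N-c)-k(c)\ge0,
\]
so $I_c\subset[T]$ as well. It follows that $h(n+1)$ and $k(n+1)$ are both even. In Case 1
this is Proposition \ref{P:bruhat} for $T\preceq P$ and for $T\preceq S$. In Case 2 it holds
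because $c$ is not an exceptional cut of either diagram. But their difference is odd, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The projected Richardson variety lies in $Z_{P,T}$ by Proposition \ref{P:into}. It is
closed, being the image of a projective variety. In each type we have found a plane of
$Y_{P,T}$ through every vector $v$ of Proposition \ref{P:general}, so it also contains a
dense subset of $Z_{P,T}$. The two varieties are therefore equal.
\end{proof}

\end{document}
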